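\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\anp}{a_{n,p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Spectral large deviations in constrained random graphs]{Spectral large deviations and lower tails\\ in constrained sparse random graphs}
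\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60F10, 60B20, 05C50}
\keywords{Random regular graph, large deviations, empirical spectral measure, graph homomorphism, lower tail}

\begin{document}

\begin{abstract}
For the random $d$-regular graph on $n$ vertices, in the whole range $1\ll d\ll n$, we show that large deviations of the empirical spectral measure occur at speed $nd\log(n/d)$, and we give their rate by a variational formula. The formula comes from a structure theorem: the entropy of any family of sparse regular graphs forces a free semicircular part in the spectrum of some member. We solve the variational problem for lower tails of all convex spectral statistics of subquadratic growth. The least eigenvalue exceeds $-\theta\sqrt d$ with rate $\frac12(1-\theta^2/4)$. When $d\gg\sqrt n$ we also determine the lower tail of the homomorphism count of the four-cycle, for both regular and uniform random graphs. A deficit of $\delta nd^2$ has rate $\frac12\delta^{2/3}$, attained by planting an algebraic graph on $\delta^{1/3}n$ vertices.
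\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $[n]$ of average degree $d$, whose adjacency matrix $A_G$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. The homomorphism counts of the cycles $\sfC_l$ in $G$ are the moments of its empirical spectral measure:
\begin{equation}\label{eq:esd}
\mu_G:=\frac1n\sum_{i=1}^n\delta_{\lambda_i/\sqrt d}\,,\qquad
\Hom(\sfC_l,G)=nd^{l/2}\int x^l\,d\mu_G(x).
\end{equation}
We study large deviations of these quantities under the uniform law $\bP^d$ on $d$-regular graphs (with $nd$ even), and under the uniform law $\bP^{(m)}$ on graphs with $m=nd/2$ edges. Throughout,
\begin{equation}\label{eq:range}
1\ll d\ll n,\qquad p:=d/n,\qquad \anp:=n^2p\log(1/p).
\end{equation}

Much is known about \emph{upper} tails of homomorphism counts. For the Erd\H os--R\'enyi graph $\GG(n,p)$ they were reduced to a mean-field variational problem in \cite{cv,chd,cod,hms}, among other works, and that problem was solved for $p\to0$ in \cite{bglz}. Bhattacharya and Dembo \cite{bd} carried the theory over to $\bP^{(m)}$ and, for graphs with a regular $2$-core, to $\bP^d$. Gunby \cite{gunby} treated most other graphs, and Basak and Karmakar \cite{bk} reached nearly all values of $d$ for connected regular ones. In all these sparse results the deviation is caused by $o(nd)$ edges, so $\mu_G$ keeps its typical weak limit, the semicircle law $\sigma$ (see \cite{tvw}).

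Deviations of $\mu_G$ itself, and lower tails, involve a positive fraction of the edges. In $\GG(n,p)$ they can be produced by changing the edge probabilities by bounded factors, at a cost of order $n^2p$. See \cite{ks,kp} for subgraph counts, and Augeri \cite{augeri} for the large deviation principle of $\mu_G$ at that speed. The constraints disable this mechanism. Edge probabilities with constant row sums leave the semicircle law unchanged, and among edge probabilities with a given sum, the constant ones give asymptotically the fewest even cycles. For dense graphs under $\bP^{(m)}$, moderate deviations of subgraph counts are studied in \cite{ggs} and lower tails of odd cycles in \cite{nrs,adg}. The last of these papers notes the exceptional behavior of $\sfC_4$ and asks for the lower tails of other graphs. Under $\bP^d$, the closest work we know is \cite{hlm}, on graphs with a positive fraction of the maximal number of triangles. We know of no earlier result that identifies the large deviation speed of $\mu_G$ under $\bP^d$ in the range \eqref{eq:range}.

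Here we show that this speed is $\anp$, the order of the total entropy of the ensemble, and Theorem \ref{thm:var} gives a variational formula for the rate. Theorems \ref{thm:convex}, \ref{thm:least} and \ref{thm:c4} then give the limiting rates for convex spectral statistics, for the least eigenvalue and for four-cycles.

We identify graphs on $[n]$ with their edge sets. A \emph{$k$-template} $(G,\CC)$ consists of a $d$-regular graph $G$ and a collection $\CC$ of disjoint non-empty subsets of $G$, called \emph{clusters}, each having at most $k$ edges. The remaining edges form the \emph{planted} graph $P$. Let $(s_c)_{c\in\CC}$ be free standard semicircular variables, and let $\mu_{G,\CC}$ be the spectral law of
\begin{equation}\label{eq:free}
X_{G,\CC}:=d^{-1/2}\Big(A_P\otimes1+\sum_{c\in\CC}A_c\otimes s_c\Big).
\end{equation}
Equivalently (see \cite{hrs,ms}), for $\im z>0$ we have $\int(z-x)^{-1}d\mu_{G,\CC}=n^{-1}\Tr \bar R(z)$, where $\bar R$ is the unique matrix of negative imaginary part that solves the Dyson equation
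\begin{equation}\label{eq:mde}
\big(z-d^{-1/2}A_P-\VV(\bar R)\big)\bar R=I,\qquad \VV(X):=\frac1d\sum_{c\in\CC}A_cXA_c .
\end{equation}
Both $\mu_G$ and $\mu_{G,\CC}$ lie in the set $\PP$ of probability measures with second moment at most one. We equip $\PP$ with the $1$-Wasserstein distance $\dist$, which makes it compact.

Our main step is the following structure theorem. It applies to an arbitrary family of regular graphs.

\begin{propo}\label{prop:structure}
Fix $k\ge1$. Every non-empty family $\GG$ of $d$-regular graphs on $[n]$ contains a graph $G$ that carries a $k$-template with
\[
\dist(\mu_G,\mu_{G,\CC})=o(1),\qquad
\log|\GG|\le\Big(|\CC|+\frac{nd}{2k}\Big)\log(1/p)+o(\anp).
\]
The error terms are uniform in $\GG$.
\end{propo}

Conversely, each cluster of a template can be moved almost freely without changing the spectrum.

\begin{propo}\label{prop:realize}
Fix $k\ge1$ and $\vep>0$. For all large $n$ and every $k$-template $(G,\CC)$, at least $\exp(|\CC|\log(1/p)-\vep \anp)$ of the $d$-regular graphs $G'$ on $[n]$ satisfy $\dist(\mu_{G'},\mu_{G,\CC})\le\vep$.
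\end{propo}

For $F\subseteq\PP$, let $F^\vep$ be its closed $\vep$-neighborhood, and set
\begin{equation}\label{eq:phi}
\phi^d_{n,k}(F):=\inf\Big\{\frac12-\frac{|\CC|}{nd}:\ (G,\CC)\text{ is a $k$-template},\ \mu_{G,\CC}\in F\Big\}.
\end{equation}
There are $\exp((\frac12+o(1))\anp)$ graphs that are $d$-regular, so the two propositions give the following.

\begin{thm}\label{thm:var}
Assume \eqref{eq:range}, and fix $\vep>0$ and $k\ge1/\vep$. For all large $n$ and every $F\subseteq\PP$,
\begin{align*}
\anp^{-1}\log\bP^d(\mu_G\in F)&\le-\phi^d_{n,k}(F^\vep)+\vep,\\
\anp^{-1}\log\bP^d(\mu_G\in F^\vep)&\ge-\phi^d_{n,k}(F)-\vep.
\end{align*}
In particular, $\bP^d(\dist(\mu_G,\sigma)\ge r)\le\exp(-(r^2/8-o(1))\anp)$ for each fixed $r>0$.
\end{thm}

\begin{remark}
Like the mean-field problems of \cite{chd,bd}, the problem \eqref{eq:phi} depends on $n$. We do not prove that it converges for every $F$. Theorem \ref{thm:var} identifies the rate function along any subsequence on which the large deviation principle holds, and the results below give full limits.
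\end{remark}

Let $\WW$ be the set of symmetric matrices $W$, of any size $\ell$, with non-negative entries and row sums at most one. Write $|W|$ for the average row sum. Let $\upsilon_W$ be the spectral law of the matrix $Y_W=(\sqrt{W_{ab}}\,s_{ab})$, where the $s_{ab}=s_{ba}$ are free standard semicircular variables. Its Stieltjes transform is $\ell^{-1}\sum_ag_a$, where $1/g_a=z-\sum_bW_{ab}g_b$ (see \cite{aek}). We write $\mu(f)$ for $\int f\,d\mu$.

\begin{thm}\label{thm:convex}
Assume \eqref{eq:range}. Fix convex functions $f_1,\dots,f_r$ that are $o(x^2)$ as $|x|\to\infty$, and numbers $x_i>f_i(0)$. Then
\begin{equation}\label{eq:convex}
\lim_{n\to\infty}\anp^{-1}\log\bP^d\big(\mu_G(f_i)\le x_i\ \ \forall i\big)
=-\frac12\inf\big\{1-|W|:\ W\in\WW,\ \upsilon_W(f_i)\le x_i\ \ \forall i\big\}.
\end{equation}
For the energy of the graph and $\delta\in(0,1)$, this gives
\begin{equation}\label{eq:energy}
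\lim_{n\to\infty}\anp^{-1}\log\bP^d\Big(\sum_i|\lambda_i|\le(1-\delta)\frac8{3\pi}n\sqrt d\Big)=-\frac\delta2 .
\end{equation}
\end{thm}

The next theorem counts the regular graphs whose least eigenvalue beats the Ramanujan bound by a constant factor.

\begin{thm}\label{thm:least}
Assume \eqref{eq:range}. For every $\theta\in(0,2)$,
\[
\lim_{n\to\infty}\anp^{-1}\log\bP^d\big(\lambda_n\ge-\theta\sqrt d\big)=-\frac12\Big(1-\frac{\theta^2}4\Big).
\]
\end{thm}

We return to homomorphism counts. The eigenvalue $\lambda_1$ and a semicircular bulk contribute $d^4+(2+o(1))nd^2$ to $\Hom(\sfC_4,G)$. By the Cauchy--Schwarz inequality, the count is always at least $d^4+(1-o(1))nd^2$. The next theorem covers the lower tail between these two values.

\begin{thm}\label{thm:c4}
Suppose $\sqrt n\ll d\ll n$. For every $\delta\in(0,1)$,
\[
\lim_{n\to\infty}\anp^{-1}\log\bP^d\big(\Hom(\sfC_4,G)\le d^4+(2-\delta)nd^2\big)=-\frac12\,\delta^{2/3}.
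\]
The same limit holds under $\bP^{(m)}$, with $d=2m/n$.
\end{thm}

\begin{remark}
The three explicit rates come from different strategies. In \eqref{eq:energy}, a fraction $\delta$ of the vertices is moved into cliques of size about $d$. In Theorem \ref{thm:least}, every vertex lies in a clique of size about $(1-\theta^2/4)d$. In Theorem \ref{thm:c4}, the subgraph induced on $\delta^{1/3}n$ vertices is replaced by an algebraic graph of the type used by F\"uredi \cite{furedi}, with the same density and almost constant codegrees. The last strategy does not change the edge density between any two large sets of vertices, so graphon limits do not detect it.
\end{remark}

The idea behind Proposition \ref{prop:structure} is as follows. Suppose that the resolvent of $G$ has an entry of order $d^{-1/2}$ at an edge $e$, and that this is not explained by $e$ and boundedly many other edges. We show that the resolvent of a small random sample of $G$ then places $e$ in a list of $O(nd)$ candidates, so $e$ carries little entropy. On the edges that do carry entropy, the resolvent therefore obeys the integration by parts formula of a semicircular variable. The sample only gives access to spectral parameters far from the real axis, and we reach the others by analytic continuation.

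Several ingredients are borrowed. Confining most edges by means of a small sample goes back to Kleitman and Winston \cite{kw}, and conditioning on a sample is central to \cite{ks}. The passage to a spread subfamily is as in \cite{alwz,kz}. Comparing a sum of independent matrices with the free model \eqref{eq:free} is the approach of \cite{bbvh,bvh}.

Section \ref{sec:var} proves Propositions \ref{prop:structure}--\ref{prop:realize} and Theorem \ref{thm:var}. Section \ref{sec:convex} proves Theorems \ref{thm:convex} and \ref{thm:least}, and Section \ref{sec:c4} proves Theorem \ref{thm:c4}.

\section{The variational formula for random regular graphs}\label{sec:var}

We write $L:=\log(1/p)$ and $M_H:=d^{-1/2}A_H$ for a graph $H$, and $J$ for the all-ones matrix. Further, $\tr:=n^{-1}\Tr$, $\|X\|_2^2:=\tr X^*X$, $\|X\|$ is the operator norm and $|x|$ is the Euclidean norm. The normalized trace of operators such as \eqref{eq:free} is denoted by $\tau$. By \eqref{eq:range},
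\begin{equation}\label{eq:binom}
nd+n\log n=o(\anp),\qquad \sum_{j\le N}\binom{n^2}j\le e^{NL+nd}\quad\text{for }N\le nd.
\end{equation}
The compactness of $\PP$ and the identity theorem give the following fact.
\begin{itemize}
\item[(S)] For any $\vep,y>0$ there are $\rho_0>0$ and a finite set $\ZZ\subset\{\im z\ge y\}$ such that two measures in $\PP$ are within distance $\vep$ whenever their Stieltjes transforms differ by at most $\rho_0$ on $\ZZ$.
\end{itemize}

\subsection{Preliminary estimates}
In this subsection $c$ runs over a finite list of non-empty graphs on $[n]$, each with at most $k$ edges.

\begin{lemma}\label{lem:cov}
Let $\VV(X)=d^{-1}\sum_cv_cA_cXA_c$, where $v_c\ge0$ and $\sum_cv_cA_c$ has row sums at most $d$.

\noindent{\rm(a)} The symmetric matrix $\Gamma:=\VV(J)$ has row sums at most $2k$, and
\[
|\VV(X)_{ij}|\le\|X\|\,\Gamma_{ij},\qquad\|\VV(X)\|\le2k\|X\|,\qquad\|\VV(X)\|_2\le2k\|X\|_2 .
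\]
{\rm(b)} Let $M$ be real symmetric and $y=\im z\ge12k^2$. If $\|R_a\|\le2/y$ and $(z-M-\VV(R_a))R_a=I+E_a$ for $a=1,2$, then $\|R_1-R_2\|_2\le\|E_1\|_2+\|E_2\|_2$.
\end{lemma}

\begin{proof}
(a) We have $\Gamma\mathbf 1=d^{-1}\sum_cv_c\,2|c|\,A_c\mathbf 1\le2k\mathbf 1$. The entrywise bound is clear, and it gives the operator bound by the Schur test. By Cauchy--Schwarz,
\[
|\tr(Y^*\VV(X))|\le d^{-1}\sum_cv_c\|A_cY\|_2\|XA_c\|_2\le\|\VV(I)\|\,\|X\|_2\|Y\|_2 .
\]
(b) The matrices $\tilde R_a=(z-M-\VV(R_a))^{-1}$ have norm at most $2/y$, and $R_a=\tilde R_a+\tilde R_aE_a$. Moreover $\tilde R_1-\tilde R_2=\tilde R_1\VV(R_1-R_2)\tilde R_2$, so $\|\tilde R_1-\tilde R_2\|_2\le\frac12\|R_1-R_2\|_2$. The claim follows.
\end{proof}

The next estimates are of a standard type. We prove them because we need constants that do not depend on $n$.

\begin{lemma}\label{lem:indep}
Let $\xi_c$ be independent Bernoulli$(q_c)$ variables, where $\sum_cq_cA_c$ has entries at most $1$ and row sums at most $d$. Fix $\beta>0$, let $Z$ be complex symmetric with $\im Z\succeq I$, and put
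\[
N=\frac\beta{\sqrt d}\sum_c(\xi_c-q_c)A_c,\qquad R=(Z-N)^{-1},\qquad\VV(X)=\frac{\beta^2}d\sum_cq_c(1-q_c)A_cXA_c .
\]
Let $x=Ru$ and $y=Rw$, where $|u|,|w|\le1$. The following hold with constants that do not depend on $n,d,Z,u,w$.

\noindent{\rm(a)} $\Var\Psi(x,y)=O(1/d)$ for every real function $\Psi$ whose first two derivatives are $O(1)$ on the product of the unit balls.

\noindent{\rm(b)} $\sum_i\bE|x_i-\bE x_i|^4=O(1/d)$.

\noindent{\rm(c)} $\|(Z-\VV(\bE R))\,\bE R-I\|=O(d^{-1/2})$.
\end{lemma}

\begin{proof}
Put $\nabla_cF=F|_{\xi_c=1}-F|_{\xi_c=0}$. The Efron--Stein inequality gives $\Var F\le\sum_cq_c\bE|\nabla_cF|^2$. We always have $\|R\|\le1$, and two applications of the resolvent identity give
\begin{equation}\label{eq:flip}
\nabla_cR=RT_cR,\qquad T_c=\beta d^{-1/2}A_c+T_c',\qquad\|T_c'\|=O(1/d),
\end{equation}
where $T_c'$ is supported on the rows and columns of the vertices of $c$. Let $|x|_c$ be the norm of the restriction of $x$ to these vertices, so that $\sum_cq_c|x|_c^2\le d|x|^2$. For vectors $\alpha,x$ of bounded norm, the two assumptions on $\sum_cq_cA_c$ give
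\begin{equation}\label{eq:three}
\sum_cq_c|\alpha^TT_cx|^2=O(1/d),\qquad\sum_cq_c|T_cx|^2=O(1),\qquad\sum_cq_c|T_cx|^4=O(1/d).
\end{equation}

(a) By Taylor's formula, $\nabla_c\Psi=\operatorname{Re}(\alpha^TT_cx+\alpha'^TT_cy)+O(|T_cx|^2+|T_cy|^2)$, with bounded vectors $\alpha,\alpha'$ that do not depend on $c$. Now apply \eqref{eq:three}.

(b) Let $\Delta_i=\sum_cq_c|\nabla_cx_i|^2$ and $\zeta_i=|x_i-\bE x_i|^2$. By \eqref{eq:three}, $\Delta_i=O(1/d)$ and $\sum_i\Delta_i=O(1)$. Also $|\nabla_cx_i|^2=O(1/d)$. Thus $\bE\zeta_i\le\bE\Delta_i$ and $\Var\zeta_i=O(1/d)\,\bE(\zeta_i+\Delta_i)$. Hence $\bE\zeta_i^2=O(1/d)\,\bE\Delta_i$, and we sum over $i$.

(c) We have $\bE[NR]=\beta d^{-1/2}\sum_cq_c(1-q_c)A_c\bE\nabla_cR$. Insert \eqref{eq:flip}. Tested on unit vectors $u,w$, the terms with $T'_c$ contribute $O(d^{-3/2})\,\bE\sum_cq_c|u|_c|Rw|_c=O(d^{-1/2})$. The remaining terms sum to $\bE[\VV(R)R]$. By (a), each entry of $R-\bE R$ is $O(d^{-1/2})$ in $L^2$. So the $i$-th coordinate of $\VV(R-\bE R)u$ is $O(d^{-1/2})\sum_j\VV(J)_{ij}|u_j|$ in $L^2$, and $\bE|\VV(R-\bE R)u|^2=O(1/d)$. It follows that $\|\bE[NR]-\VV(\bE R)\bE R\|=O(d^{-1/2})$. Since $(Z-N)R=I$, this is (c).
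\end{proof}

The next two lemmas are used for all our lower bounds on probabilities.

\begin{lemma}\label{lem:repair}
Let $\kappa\le1/10$ and let $n$ be large. A graph with $\sum_i|\deg(i)-d|\le\kappa nd$ can be made $d$-regular by changing at most $3\kappa nd$ edges. If all degrees lie in $[d-h,d]$, where $1\le h\le d/10$, this can be done with $O(h)$ changes at each vertex.
\end{lemma}

\begin{proof}
Delete edges at vertices of degree above $d$ until no such vertex remains. This takes at most $\kappa nd$ deletions and does not increase $\sum_i|\deg(i)-d|$. While the graph is not regular, pick deficient vertices $u,v$, where $u=v$ is allowed if its deficiency is at least two. Pick an edge $xy$ with both ends outside the closed neighborhoods of $u$ and $v$, and replace it by $ux$ and $vy$. There are at most $\kappa nd/2$ such steps.

For the second claim, we also exclude as $x,y$ the vertices already used in that role $10h$ times. There are at most $n/10$ of them. In either case the excluded vertices meet at most $(n/10+2d+2)d$ edges, whereas the graph has at least $0.45\,nd$ edges. So a suitable $xy$ exists.
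\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $q_c=O(p)$, that $\sum_cq_c\le nd$, and that each pair of vertices is an edge of $O(1)$ of the graphs $c$. Select each $c$ independently with probability $q_c$, and let $H$ be the union of the selected graphs and a fixed graph. Let $\GG$ be a family of $d$-regular graphs and $\kappa\le1$. If, with probability bounded away from zero, $H$ differs from some member of $\GG$ in at most $\kappa nd$ edges, then
\[
\log|\GG|\ge\Big(\sum_cq_c-\kappa nd\Big)L-o(\anp).
\]
\end{lemma}

\begin{proof}
With high probability at least $\sum_cq_c-o(nd)$ graphs are selected. Each such selection has probability at most $\exp(-L\sum_cq_c+o(\anp))$. By \eqref{eq:binom}, a member of $\GG$ is within $\kappa nd$ edges of at most $e^{\kappa ndL+nd}$ graphs $H$. Each of these contains $O(nd)$ of the graphs $c$, so it arises from $e^{O(nd)}$ selections.
\end{proof}

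Applied to $\GG(n,p)$, and combined with \eqref{eq:binom}, these lemmas confirm that there are $\exp((\frac12+o(1))\anp)$ graphs that are $d$-regular.

\subsection{Proof of Proposition \ref{prop:structure}}
We find the planted graph in {\bf Step 1}, bound the size and number of clusters in {\bf Step 2}, and derive the Dyson equation in {\bf Step 3}.

\medskip\noindent{\bf Step 1} (The planted graph). For a graph $P$ let $\GG(P)=\{G\in\GG:P\subseteq G\}$. Choose $P$ to maximize $|\GG(P)|\,p^{-|P|/k}$. Comparison with the empty graph gives
\begin{equation}\label{eq:loss}
\log|\GG|\le\log|\GG(P)|+\frac{nd}{2k}L .
\end{equation}
Let $G$ be uniform in $\GG(P)$, and put $S=G\setminus P$. By maximality,
\begin{equation}\label{eq:spread}
\bP(H\subseteq S)\le p^{|H|/k}\qquad\text{for every graph }H.
\end{equation}

\medskip\noindent{\bf Step 2} (Linked edges). By a \emph{relation} we mean a symmetric reflexive relation $T$ on $[n]$. Its degree $\deg T$ is the largest number of vertices related to one vertex. Two pairs are \emph{$T$-linked} if they can be written as $ij$ and $uv$ with $(i,u),(j,v)\in T$. A pair is linked to at most $(\deg T)^2$ pairs, including itself. The links split any graph into sets of edges, which we call its \emph{$T$-components}.

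Fix $D$, and let $N\le nd$. Consider the graphs with at most $nd$ edges that have at most $N$ components for some $T$ of degree at most $D$. Their number is at most
\begin{equation}\label{eq:components}
n^{Dn}\,e^{NL+nd}\,2^{D^2nd}=e^{NL+o(\anp)} .
\end{equation}
Indeed, we specify $T$, then one edge in each component, and then, as the components are explored, which pairs linked to the current edge are present.

Suppose that, for some $T$ of degree at most $D$, at least $\eta nd$ edges of $S$ lie in components with more than $k$ edges. Take a maximal family of disjoint connected sets of $k+1$ edges of $S$. Each edge of a large component is within $k$ links of this family. So the family has at least $N=\lceil\eta nd/((k+1)D^{2k})\rceil$ members. The union of $N$ of them has $(k+1)N$ edges and at most $N$ components. By \eqref{eq:spread} and \eqref{eq:components}, $S$ contains such a graph with probability at most $e^{-NL/k+o(\anp)}=o(1)$.

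Consequently there are $D_n\to\infty$ and $\eta_n\to0$ such that, with high probability, $S$ is \emph{tame} in the following sense. For every $T$ of degree at most $D_n$:
\begin{itemize}
\item[(T1)] at most $\eta_nnd$ edges of $S$ lie in $T$-components with more than $k$ edges;
\item[(T2)] $S$ has at least $L^{-1}\log|\GG(P)|-\eta_nnd$ components.
\end{itemize}
Here (T2) follows directly from \eqref{eq:components}.

\medskip\noindent{\bf Step 3} (The Dyson equation). Put $R(z)=(z-M_P-M_S)^{-1}$. We use the following integration by parts formula, which is proved in the next subsection.

\begin{lemma}\label{lem:key}
Fix $\rho\in(0,1)$ and $z_0$ with $\im z_0>1$. There are $D_0<\infty$ and $t>0$ such that the following holds for large $n$ and every deterministic matrix $B$ with $\|B\|\le1$. Write $R=R(z_0)$ and $K(e,f)=\Tr(A_eRA_fRB)$. Outside an event of probability $e^{-t\anp}$, if $S$ is tame then there is a relation $T_0$ of degree at most $D_0$ such that $|K(e,f)|\le4\rho$ for all $e,f$ that are not $T_0$-linked, and
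\begin{equation}\label{eq:key}
\Big|\tr(M_SRB)-\frac1{nd}\sum_{e,f\in S\ T_0\text{\rm-linked}}K(e,f)\Big|\le\rho .
\end{equation}
\end{lemma}

Fix $\vep>0$, take $\ZZ$ and $\rho_0$ from (S) with $y=12k^2$, and let $\rho$ be small. Let $\YY$ be the set of complex matrices whose rows and columns have $\ell^1$-norm at most one. Round the real and imaginary parts of all entries towards zero, to multiples of $\rho^2/2$. This moves a matrix of $\YY$ by at most $\rho$ in $\|\cdot\|_2$, and leaves $O(1)$ non-zero entries in each row. So $\YY$ has a $\rho$-net $\YY_0\subset\YY$ of size $e^{O(n\log n)}$.

By a union bound, we can fix a tame $S$ for which the conclusion of Lemma \ref{lem:key} holds, with a common $D_0$, at every $z\in\ZZ$ and for all the matrices
\begin{equation}\label{eq:tests}
B=Y(z-M_P-\Sigma)^{-1},\qquad Y,\Sigma\in\YY_0 .
\end{equation}

Let $N(T)$ be the number of $T$-components of $S$, and choose $T$ to minimize $N(T)+\rho nd\deg(T)/D_0$. Then $\deg T\le1+D_0/\rho$, and
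\begin{equation}\label{eq:saturated}
N(T\cup T_0)\ge N(T)-\rho nd\qquad\text{whenever }\deg T_0\le D_0 .
\end{equation}
Let $\CC$ consist of the $T$-components with at most $k$ edges, and of the single edges of the other components. Then $(G,\CC)$ is a $k$-template with planted graph $P$. The required bound on $\log|\GG|$ follows from (T2) and \eqref{eq:loss}.

Let $\VV$ be as in \eqref{eq:mde}, and fix $z\in\ZZ$ and $B$ as in \eqref{eq:tests}. The quantity $nd\,\tr(\VV(R)RB)$ is the sum of $K(e,f)$ over pairs $e,f$ in a common cluster. We compare it with the sum in \eqref{eq:key}. The pairs in a common cluster that are not $T_0$-linked contribute at most $2k\rho nd$. A $T_0$-linked pair in different clusters lies in one $(T\cup T_0)$-component. By (T1), there are $o(nd)$ such pairs in components with more than $k$ edges. Any other such component is a union of at least two $T$-components, and by \eqref{eq:saturated} there are at most $\rho nd$ of those. Since $|K|\le4$, we obtain
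\begin{equation}\label{eq:sd}
\big|\tr\big((M_S-\VV(R))RB\big)\big|\le8k^2\rho .
\end{equation}

By Lemma \ref{lem:cov}(a), $\VV(R)\in\YY$. Choose $\Sigma\in\YY_0$ within $\rho$ of it, and put $R_0=(z-M_P-\Sigma)^{-1}$ and $\Delta=R-R_0$. Then $\Delta=R_0(M_S-\Sigma)R$, so \eqref{eq:sd} gives
\[
|\tr(\Delta Y)|\le10k^2\rho\qquad\text{for all }Y\in\YY .
\]
We apply this to $Y=I$ and to $Y=\VV(\VV(\Delta)^*)$. The latter lies in $\YY$ because $\|\Delta\|\le3/y$. Thus $|\tr\Delta|$ and $\|\VV(\Delta)\|_2^2$ are both at most $10k^2\rho$. In particular $R_0$ solves \eqref{eq:mde} up to the error $(\Sigma-\VV(R_0))R_0$, which is $O(k\sqrt\rho)$ in $\|\cdot\|_2$. Lemma \ref{lem:cov}(b) now yields $|\tr R-\tr\bar R|=O(k\sqrt\rho+k^2\rho)$, which is at most $\rho_0$ for small $\rho$. Hence $\dist(\mu_G,\mu_{G,\CC})\le\vep$. As $\vep$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Lemma \ref{lem:key}}
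Choose $t>0$ with $(2k+1)\sqrt{17kt}\le\rho/3$, and put $y_0=2/\sqrt t$. By Montel's theorem there are $\rho_1>0$ and a finite set $\ZZ_0\subset\{\im z\ge y_0\}$ with the following property. An analytic function on $\{\im z>1\}$ that is bounded by $2k+1$, and is bounded by $\rho_1$ on $\ZZ_0$, has modulus at most $\rho/3$ at $z_0$. Set
\[
\eta=t\rho_1^2/500,\qquad\kappa=\min\{\rho,\sqrt{t\eta/128}\}.
\]
Let $T_0$ relate $i$ and $u$ if $i=u$, or if one of $|R_{iu}|$, $|(RB)_{iu}|$, $|(RB)_{ui}|$ exceeds $\kappa$ at some $z\in\ZZ_0\cup\{z_0\}$. Its degree is at most $D_0=1+3(|\ZZ_0|+1)/\kappa^2$. The quantity $K(ij,uv)$ is a sum of four terms of the form $R_{iu}(RB)_{vj}$, so the bound for pairs that are not linked holds.

An \emph{arc} is an oriented edge $(i,j)$ of $S$. Let $F_{ij}$ be the set of edges of $S$ that are $T_0$-linked to $ij$, and define
\[
\gamma_{ij}(z)=\sqrt d\,(RB)_{ij}-\sum_{f\in F_{ij}}(RA_fRB)_{ij}.
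\]
The left side of \eqref{eq:key} is the modulus of $(nd)^{-1}\sum_{\rm arcs}\gamma_{ij}(z_0)$. Note that $\sum_{i,j}d|(RB)_{ij}|^2\le nd$ when $\im z>1$. By (T1) and Cauchy--Schwarz, the arcs with $|F_{ij}|>k$ contribute $o(1)$. For any set $\Omega$ of the other arcs,
\begin{equation}\label{eq:ui}
\frac1{nd}\sum_{(i,j)\in\Omega}|\gamma_{ij}(z)|\le(2k+1)\sqrt{\frac{|\Omega|}{nd}},\qquad\im z>1 .
\end{equation}
Call an arc with $|F_{ij}|\le k$ \emph{bad} if $|\gamma_{ij}(z)|>\rho_1$ for some $z\in\ZZ_0$, and \emph{good} otherwise. By the choice of $\ZZ_0$, the good arcs contribute at most $\rho/3$ at $z_0$. In view of \eqref{eq:ui}, it remains to show that there are at most $17ktnd$ bad arcs.

\medskip\noindent{\bf Step 1} (Containers). Take any graphs $S_1,S_2$ with at most $tnd$ edges each. Take any diagonal matrices $\Lambda_z$, $z\in\ZZ_0$, of norm at most $y_0/2$, whose entries have real and imaginary parts in $d^{-1}\mathbb Z$. Put
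\[
R'(z)=(z+\Lambda_z-M_P-t^{-1}M_{S_1})^{-1},\qquad\text{so that }\|R'\|\le2/y_0\le1 .
\]
The \emph{container} of these data is the set of pairs $ij$ such that, for some $z\in\ZZ_0$ and some orientation,
\begin{equation}\label{eq:container}
\sqrt d\,|(R'B)_{ij}|\ge\frac{\rho_1}2\qquad\text{or}\qquad\sum_{(u,v):\,uv\in S_2}|R'_{iu}|^2|(R'B)_{vj}|^2\ge\frac{t\eta}4 .
\end{equation}
Summed over all $i,j$, the square of the first quantity gives at most $nd$, and the second quantity gives at most $2tnd$. So a container has $O(nd)$ elements. The family of all containers does not depend on $S$, and by \eqref{eq:binom} it has at most $e^{(2t+o(1))\anp}$ members. By \eqref{eq:spread}, a given container holds $4ktnd$ or more edges of $S$ with probability at most $2^{O(nd)}e^{-4t\anp}$. Hence, outside an event of probability $e^{-t\anp}$, every container holds fewer than $8ktnd$ arcs.

It therefore suffices to prove a deterministic statement: for every $S$, some container holds at least half of the bad arcs, up to an error $o(nd)$.

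\medskip\noindent{\bf Step 2} (A sample recovers the resolvent). Fix $S$. Let $S_1,S_2$ be independent random subgraphs of $S$, which keep each edge independently with probability $t$. From now on, probabilities refer to this sampling. Both graphs have at most $tnd$ edges with high probability.

We have $t^{-1}M_{S_1}=M_S+N$, with $N$ as in Lemma \ref{lem:indep} for the single edges of $S$, $q_c=t$ and $\beta=1/t$. Let $\DD(X)$ be the diagonal part of the corresponding matrix $\VV(X)$. Then $\|\DD(X)\|\le\|X\|/t$. The off-diagonal part has the entries $(1-t)X_{vu}/(td)$ for $uv\in S$, so its norm is $O(d^{-1/2})\|X\|$ by the Schur test.

Choose $\Lambda_z$ by rounding $\DD(R(z))$, which has norm at most $y_0/4$. Lemma \ref{lem:indep}(c), with $Z=R^{-1}+\Lambda_z$, gives
\[
\bE R'-R=R\,\DD(\bE R'-R)\,\bE R'+O(d^{-1/2})
\]
in operator norm. Since $\|R\|\,\|\bE R'\|/t\le\frac12$, we get
\begin{equation}\label{eq:recover}
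\|\bE R'(z)-R(z)\|=O(d^{-1/2}),\qquad z\in\ZZ_0 .
\end{equation}
Let $U_{ij}=\sum_u|R'_{iu}|^2|(R'B)_{uj}|^2$, so that $\sum_{i,j}U_{ij}\le n$. By \eqref{eq:recover}, also $\sum_{i,j}d\,|((\bE R'-R)B)_{ij}|^2=O(n)$. Thus all but $O(n\sqrt d)$ arcs satisfy, for every $z\in\Z_0:=\ZZ_0$,
\begin{equation}\label{eq:usual}
\bE U_{ij}+d\,|((\bE R'-R)B)_{ij}|^2\le d^{-1/2}.
\end{equation}

\medskip\noindent{\bf Step 3} (Bad arcs are captured). Fix a bad arc $(i,j)$ that satisfies \eqref{eq:usual}, and $z\in\ZZ_0$ with $|\gamma_{ij}(z)|>\rho_1$. We show that \eqref{eq:container} holds with probability at least $\frac12-o(1)$, which completes the proof. Write $F=F_{ij}$, let $x$ be the $i$-th column of $R'$ and $y$ the $j$-th column of $R'B$, and put
\[
Q=\sum_{(u,v):\,uv\in S\setminus F}|x_u|^2|y_v|^2 .
\]
This is the restriction of a $4$-linear form of norm at most one. So $\Var Q=O(1/d)$ by Lemma \ref{lem:indep}(a).

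\smallskip\noindent{\bf Case 1}: $\bE Q\ge\eta$. With high probability $Q\ge\eta/2$. By Lemma \ref{lem:indep}(b) and \eqref{eq:recover}, with high probability we also have $|x_u-R_{iu}|\le\kappa$ and $|y_v-(RB)_{vj}|\le\kappa$ for all $u,v$. An edge outside $F$ is not linked to $ij$, so every term of $Q$ is then at most $4\kappa^2$. Condition on such an $S_1$. The part of $Q$ that comes from edges of $S_2$ has mean $tQ$ and variance at most $8\kappa^2tQ$. It is therefore at least $tQ/2\ge t\eta/4$ with probability at least $1-64\kappa^2/(t\eta)\ge\frac12$. This is the second alternative in \eqref{eq:container}.

\smallskip\noindent{\bf Case 2}: $\bE Q<\eta$. Define $R''$ as $R'$, with $S_1\setminus F$ in place of $S_1$. Then $\|R''-R'\|=O(d^{-1/2})$, and
\[
w:=\sqrt d\,(R''B)_{ij}=\sqrt d\,(R'B)_{ij}-\frac1t\sum_{f\in F\cap S_1}(R'A_fR''B)_{ij}.
\]
By Lemma \ref{lem:indep}(a) and \eqref{eq:recover}, the entries of $R'$ and $R''B$ are within $O(d^{-1/2})$ in $L^2$ of those of $R$ and $RB$. Together with \eqref{eq:usual}, this gives $\bE w=\gamma_{ij}(z)+o(1)$.

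Next let $x',y'$ be the analogues of $x,y$ for $R''$. The variable $w$ does not depend on the edges of $F$. For $f=uv\in S\setminus F$, \eqref{eq:flip} gives
\[
|\nabla_fw|\le t^{-1}\big(|x'_u||y'_v|+|x'_v||y'_u|\big)+O(d^{-1/2})\,|x'|_f\,|y'|_f .
\]
We square and sum over $f$, using that $S$ has maximal degree at most $d$ and that $|x-x'|+|y-y'|=O(d^{-1/2})$. For large $n$ this yields
\[
\Var w\le4t^{-1}\bE Q+O(\bE U_{ij}+d^{-1/2})\le\rho_1^2/64 .
\]
By Chebyshev's inequality, $|w|\ge\rho_1/2$ with probability at least $\frac34$. Also $F\cap S_1=\emptyset$ with probability at least $1-kt\ge\frac34$. When both events occur, the first alternative in \eqref{eq:container} holds. \qed

\subsection{Proof of Proposition \ref{prop:realize}}
Take $\ZZ$ and $\rho_0$ from (S) with $y=12k^2$. Let $\bar R$ and $\VV$ be as in \eqref{eq:mde}, put $\Gamma=\VV(J)$, and let $\kappa>0$ be small. We write $X\approx X'$ if $\|X-X'\|_2\le C_k\sqrt\kappa+o(1)$, where $C_k$ depends only on $k$. We replace $\CC$ by independent random clusters whose covariance map $\VV'$ satisfies $\VV'(\bar R)\approx\VV(\bar R)$ on $\ZZ$. All the matrices to be compared have entries $O(k)$. So for $X\approx X'$ it suffices that $\sum_{i,j}|X_{ij}-X'_{ij}|\le(C_k\kappa+o(1))n$.

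\medskip\noindent{\bf Step 1} (Types). Let $T$ relate $i$ and $u$ if $i=u$, or $\Gamma_{iu}>\kappa$, or $|\bar R_{iu}(z)|>\kappa$ for some $z\in\ZZ$. This relation has bounded degree. Split each cluster into its $T$-components. This can only increase $|\CC|$. From $\VV(\bar R)_{iu}$ it removes terms $\bar R_{jv}/d$ for which $(i,u)\notin T$ or $(j,v)\notin T$. That entry thus changes by at most $\min\{\Gamma_{iu},2k\kappa\}$, and $\VV(\bar R)$ is preserved up to $\approx$.

Let $\mathsf B_i$ be the $T$-ball of radius $k$ around $i$, and let $r=O(1)$ bound the sizes of these balls. Let $U_i$ be the $n\times r$ matrix whose columns are the coordinate vectors of the vertices of $\mathsf B_i$, starting with $i$, followed by zero columns. Choose an oriented root edge $(i,j)$ in each cluster. Every edge of the cluster joins $\mathsf B_i$ to $\mathsf B_j$. Delete the $O(n)$ clusters for which these two balls meet. Each remaining cluster has an adjacency matrix of the form
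\begin{equation}\label{eq:shape}
A_c=U_i\Theta U_j^T+U_j\Theta^TU_i^T,\qquad\Theta\in\{0,1\}^{r\times r}.
\end{equation}
Its \emph{type} consists of $\Theta$ and of the matrices $U_i^T\bar R(z)U_i$ and $U_j^T\bar R(z)U_j$, $z\in\ZZ$, with entries rounded to within $\kappa$. The number of types is bounded. So, for some fixed $\eta>0$, we may also delete every type with fewer than $\eta nd$ clusters, losing at most $\kappa nd$ clusters in all. This too preserves $\VV(\bar R)$ up to $\approx$.

\medskip\noindent{\bf Step 2} (Resampling). Consider a type with $N\ge\eta nd$ clusters. Let $b_i$ of them have first root $i$, and let $b'_j$ have second root $j$. For each $(i,j)$ with $b_ib'_j>0$ and $\mathsf B_i\cap\mathsf B_j=\emptyset$, select the graph \eqref{eq:shape} independently with probability
\[
q_c=b_ib_j'/N\le p/\eta .
\]
Do this for all types. The pairs omitted because their balls meet have total weight $O(np)$. Apart from them, each vertex is a first root, and a second root, of each type as often in expectation as it was before. This has three consequences. The matrix $\sum_cq_cA_c$ has entries $O(p)$. The row sums of $A_P+\sum_cq_cA_c$ are at most $d$, with total deficit at most $(2k\kappa+o(1))nd$. Finally, $d^{-1/2}\sum_cq_cA_c$ is within $o(1)$ in $\|\cdot\|_2$ of a matrix of bounded rank.

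Let $\VV'$ be the map of Lemma \ref{lem:indep} for these clusters, with $\beta=1$. Expanding $A_c\bar RA_c$ by \eqref{eq:shape} gives four terms. Up to an error $O(k^2\kappa)$ in the sum of the absolute values of the entries, the term $U_i\Theta(U_j^T\bar RU_j)\Theta^TU_i^T$ depends only on $i$ and the type. The same holds for its counterpart at $j$. These two terms therefore contribute equally to $\VV(\bar R)$ and $\VV'(\bar R)$, up to $\approx$. The other two terms involve $U_j^T\bar RU_i$ or its transpose. The squared moduli of the entries of these matrices, summed over all $i,j$, total $O(n)$. By Cauchy--Schwarz, their contribution to either map has entries of total absolute value $O(d^{-1}\sqrt{nd}\sqrt n)=o(n)$. Thus $\VV'(\bar R)\approx\VV(\bar R)$.

\medskip\noindent{\bf Step 3} (Spectrum and count). By Lemmas \ref{lem:indep}(a), \ref{lem:indep}(c) and \ref{lem:cov}(b), with high probability the Stieltjes transform of $M_P+d^{-1/2}\sum_c(\xi_c-q_c)A_c$ is within $C_k\sqrt\kappa+o(1)$ of $\tr\bar R$ on $\ZZ$. Restoring the mean changes it by $o(1)$. So does passing to the simple graph $H$ formed by $P$ and the selected clusters, because the squared excess multiplicities have expected sum $O(ndp)$.

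The degrees have variance $O(d)$, so with high probability $\sum_i|\deg_H(i)-d|\le3k\kappa nd$. By Lemma \ref{lem:repair}, $H$ is then within $9k\kappa nd$ edges of a $d$-regular graph $G'$. This last change moves the Stieltjes transform by at most $\|M_H-M_{G'}\|_2\le\sqrt{18k\kappa}$. For small $\kappa$ we conclude that $\dist(\mu_{G'},\mu_{G,\CC})\le\vep$. Since $\sum_cq_c\ge|\CC|-(\kappa+o(1))nd$, Lemma \ref{lem:count} gives the required number of such graphs. \qed

\subsection{Proof of Theorem \ref{thm:var}}
The first bound is Proposition \ref{prop:structure} for $\GG=\{G:\mu_G\in F\}$. The second is Proposition \ref{prop:realize} for an optimal template.

For the last claim, consider a template with $\frac12-|\CC|/(nd)=\phi$. At most $2\phi nd$ edges of $G$ fail to be clusters by themselves. Give each of these edges a new free semicircular variable, and let $X_0=d^{-1/2}\sum_{e\in G}A_e\otimes s_e$. As $G$ is regular, the solution of \eqref{eq:mde} for $X_0$ is scalar and $X_0$ has law $\sigma$. By the Hoffman--Wielandt inequality, $\dist(\mu_{G,\CC},\sigma)^2\le\tau((X_{G,\CC}-X_0)^2)\le8\phi$. \qed

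\section{Convex statistics and the least eigenvalue}\label{sec:convex}

\subsection{Proof of Theorem \ref{thm:convex}}
The maps $\mu\mapsto\mu(f_i)$ are uniformly continuous on $\PP$. Direct sums of copies of $W$ and a zero matrix give the measures $(1-\eta)\upsilon_W+\eta\delta_0$ for rational $\eta$, with $|W|$ multiplied by $1-\eta$. Since $x_i>f_i(0)$, the infimum in \eqref{eq:convex} is therefore continuous in $(x_i)$. We may thus ignore small errors in the constraints.

\medskip\noindent{\bf Step 1} (Upper bound). Given a template, choose an edge $i_cj_c$ in each cluster. For $\omega\in\{\pm1\}^n$ let $D_\omega=\operatorname{diag}(\omega)$. The operator
\[
d^{-1/2}D_\omega\Big(A_P\otimes1+\sum_{c\in\CC}\omega_{i_c}\omega_{j_c}A_c\otimes s_c\Big)D_\omega
\]
has law $\mu_{G,\CC}$. Averaging over $\omega$ cancels all its entries except those at the chosen edges. The average is $Y_W$, where $W$ is $1/d$ times the adjacency matrix of the chosen edges. So $W\in\WW$ and $|W|=2|\CC|/(nd)$. For convex $f$ the map $X\mapsto\tau f(X)$ is convex, whence $\upsilon_W(f_i)\le\mu_{G,\CC}(f_i)$. Theorem \ref{thm:var} now gives the upper bound in \eqref{eq:convex}.

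\medskip\noindent{\bf Step 2} (Lower bound). Given $W\in\WW$ of size $\ell$, split $[n]$ into classes $V_1,\dots,V_\ell$ whose sizes differ by at most one. Join pairs in $V_a\times V_b$ independently with probability $dW_{ab}/\lceil n/\ell\rceil$. The diagonal matrix that equals $g_a$ on $V_a$ solves the Dyson equation of this model up to $o(1)$. By Lemmas \ref{lem:cov} and \ref{lem:indep}, the spectral measure converges in probability to $\upsilon_W$.

In each class whose row sum is below one, add a partition into cliques of size $(1-\sum_bW_{ab}+o(1))d$. Their adjacency matrix differs from a matrix of rank $o(n)$ only on the diagonal. With high probability they share $o(nd)$ edges with the random graph, and the union is within $o(nd)$ edges of a $d$-regular graph. None of these changes affects the limit $\upsilon_W$. Lemma \ref{lem:count} gives $\exp((|W|/2-o(1))\anp)$ such regular graphs, which proves \eqref{eq:convex}.

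\medskip\noindent{\bf Step 3} (Energy). Let $W'$ be the diagonal matrix for which $W+W'$ has all row sums equal to one. Put $s=Y_W+Y_{W'}$, using a new free family for $Y_{W'}$. The Dyson equation of $s$ is solved by $g(z)I$, where $g$ is the Stieltjes transform of $\sigma$. Semicircular integration by parts gives
\[
\tau\big(Y_W(z-s)^{-1}\big)=|W|\,g(z)^2=|W|\,\tau\big(s(z-s)^{-1}\big).
\]
By Stieltjes inversion, the same identity holds with $\operatorname{sgn}(s)$ in place of $(z-s)^{-1}$. Hence
\[
\upsilon_W(|x|)\ge\tau(Y_W\operatorname{sgn}(s))=|W|\,\sigma(|x|)=\frac8{3\pi}|W| .
\]
Equality holds when $W$ is diagonal with entries in $\{0,1\}$. This proves \eqref{eq:energy}. \qed

\subsection{Proof of Theorem \ref{thm:least}}
For the upper bound, apply Theorem \ref{thm:convex} to $f_1(x)=(-x-\theta)_+$ and $x_1=\vep$. The measure $\upsilon_W$ is symmetric and supported in $[-2,2]$. Its $2j$-th moment is the sum, over the $\mathrm{Cat}_j$ rooted plane trees with $j$ edges, of their homomorphism densities in the kernel $\ell W$. By Sidorenko's inequality for trees \cite{sid}, each density is at least $|W|^j$. So $\upsilon_W(f_1)\le\vep$ implies
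\[
\mathrm{Cat}_j\,|W|^j\le\upsilon_W(x^{2j})\le\theta^{2j}+2j\,4^j\vep .
\]
Letting $\vep\to0$ and then $j\to\infty$ bounds the supremum of $|W|$ by $\theta^2/4$ in the limit, as required.

For the lower bound, fix $0<s<\theta^2/4$. We construct $\exp((s/2-o(1))\anp)$ graphs that are $d$-regular and have $\lambda_n\ge-\theta\sqrt d$. The degrees must now be corrected by a perturbation that lowers $\lambda_n$ by only $o(\sqrt d)$.

\medskip\noindent{\bf Case 1}: $d\ge(\log n)^6$. We use the following bound from \cite[Section 4]{lhy}. If a symmetric matrix has independent centered entries bounded by one, and the variances in each row sum to at most $D\gg\log n$, then its expected norm is at most $(2+o(1))\sqrt D$.

Partition $[n]$ into cliques of size $b$ or $b+1$, where $b\sim(1-s)d$. Let $J_0$ be the block diagonal all-ones matrix of this partition, and $\Pi$ the projection onto its range. Put $h=d^{3/5}$. Add each other pair independently with probability $q=(d-b-h)/(n-b)\sim sp$, to obtain a graph $H$. Then
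\[
A_H=(1-q)J_0+qJ-I+N,
\]
where $N$ is centered. Fix $\theta'\in(2\sqrt s,\theta)$. With probability bounded away from zero, $\|N\|\le\theta'\sqrt d$ and all degrees equal $d-(1+o(1))h$. Condition on such an $H$.

Let $\bar A=J-I-A_H$, and solve the linear system
\[
\sum_j\bar A_{ij}(x_i+x_j)=d-d^{2/5}-\deg_H(i),\qquad i\in[n].
\]
Its matrix is $nI+J+O(d)$ in the $\ell^\infty$ operator norm, and $(nI+J)^{-1}=O(1/n)$ in that norm. So $x_i=(1+o(1))h/(2n)$ for all $i$. Add each non-edge $ij$ independently with probability $x_i+x_j$. Since $\bar A=(1-q)(J-J_0)-N$, the mean of the added matrix is $Y\Pi+\Pi Y^T$ plus a matrix of norm $O(h\sqrt d/n)$. Here $Y=(1-q)\operatorname{diag}(x)(J-J_0)$ has norm $O(h)$. Completing the square and using $J_0\succeq b\Pi$, we get
\[
(1-q)J_0+Y\Pi+\Pi Y^T\succeq-\frac{YY^T}{(1-q)b}\succeq-O(d^{1/5})\,I .
\]
With high probability the centered part of the added matrix has norm $o(\sqrt d)$, and all degrees now lie in $[d-2d^{2/5},d]$. By Lemma \ref{lem:repair}, a further perturbation of norm $O(d^{2/5})$ makes the graph regular. The final graph has $\lambda_n\ge-(\theta'+o(1))\sqrt d$ and differs from $H$ in $o(nd)$ edges. Lemma \ref{lem:count} gives the required count.

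\medskip\noindent{\bf Case 2}: $d<(\log n)^6$. Let $r=\lfloor sd/2\rfloor$, and partition $[n]$ into cliques of size $d-2r$ or $d-2r+1$. Add the $2r$-regular multigraph generated by $r$ independent uniform permutations. By the effective form of Friedman's theorem in \cite{cgtv}, the probability that it has a non-trivial eigenvalue of modulus above $2\sqrt{2r-1}+1$ is at most $r^{O(1)}/n=o(1)$.

At a given vertex, the probability of two or more coincidences (loops, repeated edges, or edges inside its clique) is $O(d^4/n^2)$. So with high probability, passing to a simple graph lowers each degree by at most two. Lemma \ref{lem:repair} then gives a $d$-regular graph after $O(1)$ changes at each vertex, and this graph has $\lambda_n\ge-2\sqrt{sd}-O(1)$. Each such graph arises from at most $e^{O(n\log n)}(d+1)^{nr}$ of the $(n!)^r$ choices of permutations. Their number is therefore at least $\exp(nrL-o(\anp))$, as required. \qed

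\section{Four-cycles in regular and uniform random graphs}\label{sec:c4}

In both models the total number of graphs is $\exp((\frac12+o(1))\anp)$. So we must show that $\exp(\frac12(1-\delta^{2/3}+o(1))\anp)$ of them satisfy
\begin{equation}\label{eq:few}
\Hom(\sfC_4,G)=\sum_i\lambda_i^4\le d^4+(2-\delta)nd^2 .
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{thm:c4}}
{\bf Step 1} (Reduction to a template). Suppose that $G$ has average degree $d$ and satisfies \eqref{eq:few}. Since $\lambda_1\ge d$, we have $\sum_{i\ge2}\lambda_i^4\le(2-\delta)nd^2=o(d^4)$ and $\lambda_1\sim d$. Also $\sum_{i\ge2}\lambda_i^2\sim nd$. Hence every limit point $\mu$ of $\mu_G$ satisfies
\begin{equation}\label{eq:moments}
\mu(x^2)=1,\qquad\mu(x^4)\le2-\delta .
\end{equation}
As $\mathbf 1^TA_G\mathbf 1=nd$, the leading unit eigenvector is within $o(1)$ of $\mathbf 1/\sqrt n$. So $\|A_G-pJ\|=o(d)$, and
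\begin{equation}\label{eq:mixing}
\max_{U\subseteq[n]}\sum_i\big|\deg_G(i,U)-p|U|\big|=o(nd),
\end{equation}
where $\deg_G(i,U)$ is the number of neighbors of $i$ in $U$.

Both \eqref{eq:moments} and \eqref{eq:mixing} survive the change of $o(nd)$ edges. In the uniform model, \eqref{eq:mixing} and Lemma \ref{lem:repair} make $G$ regular of degree $2\lfloor d/2\rfloor$ after $o(nd)$ changes, and this map is $e^{o(\anp)}$-to-one. It thus suffices to bound the size of a family of $d$-regular graphs that satisfy \eqref{eq:moments} and \eqref{eq:mixing}.

Fix $k$ and apply Proposition \ref{prop:structure} to this family. Put $\omega^2=2|P|/(nd)$, so that $|\CC|\le(1-\omega^2)nd/2$. Since $k$ is arbitrary, it remains to prove that $\delta\le\omega^3+o(1)$. We may pass to a subsequence along which $\mu_G$ and $\mu_{G,\CC}$ converge to $\mu$, and the spectral measure of $M_P$ converges to some $\nu$.

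\medskip\noindent{\bf Step 2} (The fourth moment). Write $X_{G,\CC}=M_P+Y$. The semicircular part satisfies $\|Y\|\le2\|\VV(I)\|^{1/2}\le C:=2\sqrt{2k}$ (see \cite{bbvh}). Adding or subtracting $Y$ thus shifts the tail distribution function of an absolute value by at most $C$. In particular $\nu(x^4)<\infty$.

Let $B$ be obtained from $M_P$ by replacing with zero all eigenvalues of modulus above $K_n$. Here $K_n\to\infty$ so slowly that $\tr B^4\to\nu(x^4)$. Then $x^4$ is uniformly integrable for the laws of $B$, and hence for those of $B+Y$. The latter converge to $\mu$, because $M_P-B$ has rank $o(n)$. Therefore
\[
\tau\big((B+Y)^4\big)\to\mu(x^4),\qquad\|M_P-B\|_2^2=1-\tau\big((B+Y)^2\big)\to0 .
\]
Expanding the fourth power gives
\[
\tau\big((B+Y)^4\big)=\tr B^4+4\tr\big(B^2\VV(I)\big)+2\tr\big(B\VV(B)\big)+2\tr\big(\VV(I)^2\big).
\]
By Lemma \ref{lem:cov}(a), we may replace $B$ by $M_P$ in the two middle terms with an error $o(1)$. The last three terms then involve only matrices with non-negative entries, and we bound them below by keeping the diagonal contributions. Let $t_i=\deg_P(i)/d$, so that $(M_P^2)_{ii}=t_i$ and $\VV(I)_{ii}=1-t_i$. Write $\langle g\rangle_U=n^{-1}\sum_{i\in U}g_i$, omitting $U$ when $U=[n]$. Since $4t(1-t)+2(1-t)^2=2-2t^2$, we deduce from \eqref{eq:moments} that
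\begin{equation}\label{eq:gain}
\delta\le2\langle t^2\rangle-\tr B^4+o(1).
\end{equation}

\medskip\noindent{\bf Step 3} (An extremal inequality). Let $U$ consist of $\lceil\omega n\rceil$ vertices with the largest values of $t_i$, and let $t_\star=\min_Ut_i$. As $\langle t\rangle=\omega^2$, we have $t_\star\le\omega$. Write $t_i=u_i+v_i$, where $u_i=\deg_P(i,U)/d$, and put
\[
w_0=\langle u\rangle_U,\qquad w_1=\langle v\rangle_U=\langle u\rangle_{U^c},\qquad w_2=\langle v\rangle_{U^c},\qquad\text{so that }w_0+2w_1+w_2=\omega^2 .
\]
Let $Q$ be the $U\times U^c$ block of $B$. The $U^c\times U^c$ block of $B^2$ dominates $Q^TQ$ in the semidefinite order, and $Q^TQ$ has the same Hilbert--Schmidt norm as $QQ^T$. Hence
\[
\tr B^4\ge\frac1n\sum_{i\in U}\Big((B^2)_{ii}^2+(QQ^T)_{ii}^2\Big)\ge\langle t^2+v^2\rangle_U-o(1),
\]
where the last step uses $\|M_P-B\|_2\to0$. So \eqref{eq:gain} gives
\[
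\delta\le\langle u(u+2v)\rangle_U+2\langle t^2\rangle_{U^c}+o(1).
\]
The second term is at most $2t_\star(w_1+w_2)$. For the first, note that $u+2v\ge t_\star$ on $U$, and that $\langle(u-\omega)_+\rangle=o(1)$ by \eqref{eq:mixing}. Thus
\[
\langle u(u+2v)\rangle_U=\omega(w_0+2w_1)-\langle(\omega-u)(u+2v)\rangle_U\le\omega(w_0+2w_1)-t_\star(2w_1+w_2)+o(1).
\]
Adding the two bounds yields $\delta\le\omega(w_0+2w_1)+t_\star w_2+o(1)\le\omega^3+o(1)$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:c4}}
Fix $\alpha<1$ and $\delta'$ with $\delta<\delta'<\alpha^3$, and put $p'=(d-d^{3/5})/n$.

\medskip\noindent{\bf Step 1} (An algebraic graph). We claim that whenever $X,Y\to\infty$, there are integers $h\sim X$ and $r\sim Y$ such that $hr+1$ is a prime power. Let $\psi(x;j,1)$ be the sum of the von Mangoldt function over the integers up to $x$ that are congruent to $1$ modulo $j$. By the Bombieri--Vinogradov theorem and its extension by Bombieri, Friedlander and Iwaniec \cite{bfi},
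\[
\sum_{Q\le j<2Q}\Big|\psi(x;j,1)-\frac x{\varphi(j)}\Big|=o(x)\qquad\text{uniformly in }Q\le\sqrt x .
\]
Take $Q=\min\{X,Y\}$, and compare $x=XY$ with $x=(1+\eta)XY$ for a fixed $\eta\in(0,1)$. We find a prime power between these two values that is congruent to $1$ modulo some $j\in[Q,(1+\eta)Q]$. Letting $\eta\to0$ slowly proves the claim.

Since $dp\to\infty$, we can thus choose a prime power $q=hr+1$ with $h\sim\alpha dp$ and $r\sim1/p$. Starting from a slightly larger $Y$, we can also ensure that $r\ge1/p'$. Let $K$ be the subgroup of $\mathbb F_q^\times$ of order $h$. On $U=(\mathbb F_q^\times/K)\times\mathbb F_q$, join $(a,x)$ to $(b,y)$ when $x+y$ belongs to the coset $ab$, allowing loops. This is a variant of the construction in \cite{furedi}. The graph has $rq\sim\alpha n$ vertices, degree $q-1\sim\alpha d$, and density $p_1=h/q\le p'$, with $p_1\sim p$. It is a Cayley sum graph, so the singular values of its adjacency matrix $A_1$ are the moduli of the sums $\sum_{x\ne0}\chi(x)\chi'(x)$, with $\chi$ a multiplicative and $\chi'$ an additive character. By the bound on Gauss sums, all but the trivial one are at most $\sqrt q$.

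\medskip\noindent{\bf Step 2} (Planting). Identify $U$ with a subset of $[n]$. Let $B$ equal $\frac{1-p'}{1-p_1}(A_1-p_1J)$ on $U\times U$ and zero elsewhere. Then $B\mathbf 1=0$ and $\|B\|^2\le q$. The entries of $p'J+B$ equal $1$ on the edges of $A_1$, lie in $[0,o(p)]$ on the rest of $U\times U$, and equal $p'$ elsewhere. Let $H$ have independent edges with these probabilities. Up to a diagonal matrix of norm at most one,
\[
A_H=p'J+B+N,
\]
where $N$ is centered with zero diagonal. The sum $\varsigma_i$ of the variances in row $i$ of $N$ is at most $(1-\alpha+o(1))d$ for $i\in U$, and at most $d$ otherwise. Expanding the trace, we get
\begin{align*}
\bE\Tr(B+N)^4&=\Tr B^4+4\sum_i(B^2)_{ii}\,\varsigma_i+2\sum_i\varsigma_i^2+O(nd)\\
&\le\big(\alpha^3+4\alpha^2(1-\alpha)+2\alpha(1-\alpha)^2+2(1-\alpha)+o(1)\big)nd^2\\
&=(2-\alpha^3+o(1))nd^2 .
\end{align*}
So, with probability bounded away from zero, $\Tr(B+N)^4\le(2-\delta')nd^2$ and all degrees of $H$ lie in $[d-2d^{3/5},d]$. Lemma \ref{lem:repair} then gives a $d$-regular graph $G$ with $\Tr(A_G-A_H)^4=O(nd^{9/5})$. Compressing to $\mathbf 1^\perp$ and using the triangle inequality for the Schatten $4$-norm, we obtain
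\[
\sum_{i\ge2}\lambda_i(G)^4\le\Tr(A_G-p'J)^4\le(2-\delta'+o(1))nd^2 .
\]
Thus $G$ satisfies \eqref{eq:few}. The edge probabilities of the pairs outside $A_1$ sum to $(1-\alpha^2+o(1))nd/2$. By Lemma \ref{lem:count}, there are at least $\exp(\frac12(1-\alpha^2-o(1))\anp)$ such graphs $G$.

In the uniform model, carry out this construction with the degree $2\lfloor d/2\rfloor$. Fewer than $n$ edges are then missing, and we take them from a Hamilton cycle in the complement. This moves each eigenvalue by at most two, so it changes $\sum_i\lambda_i^4$ by $o(nd^2)$. The map is at most $2^{nd}$-to-one. Letting $\alpha\downarrow\delta^{1/3}$ completes the proof in both models. \qed

\end{document}
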